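\documentclass[11pt,reqno,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\loc}{\mathcal L}
\newcommand{\caG}{\mathcal G}
\newcommand{\caS}{\mathcal S}
\newcommand{\caP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Propagation of mixtures for generalized KMP models and\\
harmonic models from a single change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giardin\`a, Redig and van Tol proved that generalized KMP models and harmonic models on a finite graph preserve the mixtures of products of their equilibrium marginals, with a mixing measure that follows a Markov process, the hidden parameter model. We give a short proof that uses no duality. It covers the discrete and continuous models, all shape parameters, and arbitrary reservoirs. The only integral identity needed is the Beta--Gamma change of variables. For the harmonic model we use it with one shape parameter equal to zero, and it turns both sides of the intertwining relation into the same four terms. Reservoirs need no further computation. On the chain, the spacings of the hidden parameters form a closed harmonic model, which identifies the mixing measure of the steady state as the ordered Dirichlet distribution.
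\end{abstract}

\section{Introduction}

The KMP model \cite{KMP}, its generalization \cite{GKRV} and the harmonic models \cite{FGK,FG,FFG} describe the random exchange of mass between neighboring sites. In equilibrium their stationary measures are products. When reservoirs drive them out of equilibrium, the stationary measure is a mixture of such products, with random local parameters. This was shown for the KMP model by De Masi, Ferrari and Gabrielli \cite{DFG}, and for the harmonic chain in \cite{CFGGT,CFFGR}. Giardin\`a, Redig and van Tol \cite{GRT} then proved the general statement. For both families and on every finite graph, mixtures are preserved in time, and the parameters follow an autonomous Markov process.

The proof in \cite{GRT} passes through a discrete dual process and imports its dualities from earlier papers. Each reservoir is then treated by a separate computation of moments. Related polynomial intertwinings for closed exchange models are developed in \cite{KQS}, and the hidden parameter model of a multispecies harmonic chain is obtained by representation theory in \cite{CFG}. Two earlier arguments avoid duality, and they are the closest to ours. The first is the coupling of \cite{DFG} for the KMP model. The second is due to van Tol \cite{vT} and concerns the discrete harmonic model. He shows that, after integration against a product measure, an edge can be replaced by two reservoirs. This reduces the problem to the intertwining for one site and one reservoir, which is a separate identity.

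In this paper we derive all cases from the substitution $(z,u)\mapsto((1-u)z,uz)$. For the harmonic model the idea is the following. The mass at a site is its parameter times a Gamma variable. Cut a piece off that variable. A move of the mass process changes the \emph{position} of the piece, whereas a move of the hidden process changes its \emph{parameter}. By the substitution, the size of the piece decouples from what remains, and what remains is again a Gamma variable. Summed over the two directions of an edge, the two kinds of moves therefore have the same effect. No dual process, Beta integral or one-site problem enters, and a reservoir is just an edge with one end integrated out.

Several ingredients are not new. The substitution is classical \cite{Lukacs}, and its degenerate case is familiar from the size-biased sampling of jumps of the Gamma process \cite{PPY}. Our treatment of the KMP edge is the argument of \cite{DFG}, written for a general shape parameter. The passage to discrete models by Poisson sampling is used in \cite{DFG,GRT}. A discrete counterpart of our computation for the harmonic mass process is the shift identity behind the decomposition in \cite{vT}. The point added here is that one substitution evaluates the hidden generator as well, and so gives the whole intertwining at once. Finally, the argument by spacings is the one used in \cite{GRT} for a single site. We apply it directly to the whole chain, which removes the need for the spatial Markov property. At the hydrodynamic level, a mapping of driven chains to isolated ones goes back to \cite{TKL}.

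Section \ref{sec:cont} proves the intertwining on one edge for the continuous models, and Section \ref{sec:disc} transfers it to the discrete ones. Section \ref{sec:drive} adds reservoirs and proves the main result, Theorem \ref{thm:main}. Section \ref{sec:chain} treats the chain in Theorem \ref{thm:chain}. Together these two theorems contain Theorems 2.1--2.3 and 3.2--3.5 of the arXiv version of \cite{GRT}, for every $s>0$. The last section of \cite{GRT}, on inclusion processes and independent walkers, concerns other models and is not discussed here.

\subsection{General structure of the models}

Fix $s>0$ and put $a=2s$. Let $V$ be a finite set of sites. Let $R$ be a finite, possibly empty, set of reservoirs, with parameters $\theta^*=(\theta^*_r)_{r\in R}\in[0,\infty)^R$. On $\overline V=V\cup R$ we are given weights $p(i,j)=p(j,i)\ge0$ whose restriction to $V$ is irreducible. The model is \emph{driven} if $p(i,r)>0$ for some $i\in V$ and $r\in R$. Configurations belong to $[0,\infty)^V$ for the continuous models and to $\N^V$, with $\N=\{0,1,\dots\}$, for the discrete ones.

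Throughout, $G$ and $G_i$ denote independent variables with density $x^{a-1}e^{-x}/\Gamma(a)$. For $\theta\ge0$, the equilibrium marginal $\nu_\theta$ is the law of $\theta G$ in the continuous models. In the discrete models it is the law of a Poisson variable with random mean $\theta G$, that is,
\[
\nu_\theta(n)=\frac{\Gamma(a+n)}{n!\,\Gamma(a)}\,\frac{\theta^n}{(1+\theta)^{n+a}}.
\]
For a vector $\theta$ we write
\[
\nu_\theta=\bigotimes_i\nu_{\theta_i},\qquad \caG f(\theta)=\int f\,d\nu_\theta .
\]

A model is specified by a single edge generator $L_{ij}=L_{ji}$ acting on the masses at $i$ and $j$. Its hidden parameter model is specified by a single edge generator $\loc_{ij}=\loc_{ji}$ acting on $\theta_i$ and $\theta_j$. We regard a function of the variables in $V$ as a function of the variables in $\overline V$ that ignores the reservoirs. The full generators are then
\begin{equation}\label{eq:full}
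Lf(x)=\sum_{\{i,j\}\subset\overline V}p(i,j)\int L_{ij}f(x,y)\,\nu_{\theta^*}(dy),
\qquad
\loc g(\theta)=\sum_{\{i,j\}\subset\overline V}p(i,j)\,\loc_{ij}g(\theta,\theta^*).
\end{equation}
The setting of \cite{GRT} is obtained by attaching a reservoir to each site $i$ with weight $c(i)$. The bulk sum there is over ordered pairs, which only doubles the weights. We check in Section \ref{sec:res} that the boundary generators agree.

Our goal is the identity $\nu_\theta S(t)=\E_\theta\,\nu_{\theta(t)}$, where $S(t)$ is the semigroup of $L$ and $\theta(t)$ is the process generated by $\loc$. Generators will only be applied to polynomials, and all integrals below then converge absolutely.

\section{The continuous models}\label{sec:cont}

In this section and the next, $\theta\in[0,\infty)^{\overline V}$ is arbitrary and we look at one edge, labeled $\{1,2\}$. Coordinates that do not move are often omitted. We put $\zeta=(\theta_kG_k)_{k\in\overline V}$, so that $\caG f(\theta)=\E f(\zeta)$ for the continuous models.

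\subsection{The change of variables}

Let $B$ be a Beta$(a,a)$ variable, and define
\[
M(du)=\frac{(1-u)^{a-1}}{u}\,du\quad\text{on }(0,1).
\]
This measure is infinite, but $\int u\,M(du)=1/a$.

\begin{lemma}\label{lem:bg}
\begin{itemize}
\item[a)] If $Z$ is a Gamma variable with shape $2a$ and scale $1$, independent of $B$, then $((1-B)Z,BZ)$ has the law of $(G_1,G_2)$.
\item[b)] For every polynomial $F$ with $F(x,0)=0$,
\begin{equation}\label{eq:bg}
\E\int_0^1F\big((1-u)G,\,uG\big)\,M(du)=\E\int_0^\infty F(G,w)\,\frac{e^{-w}}{w}\,dw .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put $x=(1-u)z$ and $w=uz$. Then $dx\,dw=z\,dz\,du$, so for every $b\ge0$
\[
z^{a+b-1}e^{-z}\,dz\;\,u^{b-1}(1-u)^{a-1}\,du=x^{a-1}e^{-x}\,dx\;\,w^{b-1}e^{-w}\,dw .
\]
Taking $b=a$ gives a), and taking $b=0$ gives b).
\end{proof}

\subsection{Continuous generalized KMP}

In this model the total mass on the edge is shared in the proportions $1-B$ and $B$. In the hidden model, both parameters are replaced by $\tau_B=(1-B)\theta_1+B\theta_2$. Thus
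\begin{align*}
L_{12}f(x_1,x_2)&=\E f\big((1-B)(x_1+x_2),\,B(x_1+x_2)\big)-f(x_1,x_2),\\
\loc_{12}g(\theta_1,\theta_2)&=\E g(\tau_B,\tau_B)-g(\theta_1,\theta_2).
\end{align*}

\begin{proposition}\label{prop:kmp}
For the continuous generalized KMP model, $\caG L_{12}=\loc_{12}\caG$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bg} a), we can write $(G_1,G_2)=((1-B')Z,B'Z)$, where $B'$ is a copy of $B$ and $B,B',Z$ are independent. Then $\zeta_1+\zeta_2=\tau_{B'}Z$, so the masses after the exchange are $\tau_{B'}\cdot((1-B)Z,BZ)$. By Lemma \ref{lem:bg} a) again, their law given $B'$ is $\nu_{\tau_{B'}}\otimes\nu_{\tau_{B'}}$.
\end{proof}

\subsection{Continuous generalized harmonic model}

Here a fraction $u$ of the mass of one site moves to the other at rate $M(du)$. In the hidden model, at the same rate, one parameter covers a fraction $u$ of its distance to the other. Let $\delta_i$ be the unit vector at $i$. With sums over $(i,j)\in\{(1,2),(2,1)\}$,
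\begin{align}
L_{12}f(x)&=\sum_{(i,j)}\int_0^1\big[f(x-ux_i\delta_i+ux_i\delta_j)-f(x)\big]\,M(du),\label{eq:harm}\\
\loc_{12}g(\theta)&=\sum_{(i,j)}\int_0^1\big[g(\theta+u(\theta_j-\theta_i)\delta_i)-g(\theta)\big]\,M(du).\label{eq:harmhid}
\end{align}

\begin{proposition}\label{prop:harm}
For the continuous generalized harmonic model, $\caG L_{12}=\loc_{12}\caG$.
\end{proposition}

\begin{proof}
Fix $f$ and $\theta$. The effect of adding a piece with parameter $\theta_k$ at site $l$ is
\[
J_{kl}=\E\int_0^\infty\big[f(\zeta+w\theta_k\delta_l)-f(\zeta)\big]\,\frac{e^{-w}}{w}\,dw .
\]
Consider the $(i,j)$ terms of \eqref{eq:harm} and \eqref{eq:harmhid}. Put $w=uG_i$, and let $\zeta'$ be $\zeta$ with $G_i$ replaced by $(1-u)G_i$. The configuration $\zeta$ is then
\[
\begin{array}{ll}
\zeta'+w\theta_i\delta_i&\text{before any move,}\\[2pt]
\zeta'+w\theta_i\delta_j&\text{after the fraction $u$ of $\zeta_i$ is sent to $j$,}\\[2pt]
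\zeta'+w\theta_j\delta_i&\text{after $\theta_i$ is replaced by $(1-u)\theta_i+u\theta_j$.}
\end{array}
\]
By \eqref{eq:bg}, integrating $(\zeta',w)$ against $\E\int M(du)$ is the same as integrating $(\zeta,w)$ against $\E\int e^{-w}\,dw/w$. Hence the $(i,j)$ term of $\caG L_{12}f(\theta)$ equals $J_{ij}-J_{ii}$, and the $(i,j)$ term of $\loc_{12}\caG f(\theta)$ equals $J_{ji}-J_{ii}$. Adding the two directions gives
\[
\caG L_{12}f(\theta)=J_{12}+J_{21}-J_{11}-J_{22}=\loc_{12}\caG f(\theta).\qedhere
\]
\end{proof}

\section{The discrete models}\label{sec:disc}

\subsection{Poisson intertwining}

Each continuous move has the form $x\mapsto xK$, where $K$ is a stochastic matrix and $K_{kl}$ is the fraction of the mass at $k$ that goes to $l$. The discrete model uses the same matrices at the same rates, and each particle at $k$ goes to $l$ with probability $K_{kl}$, independently of the others. For the KMP model this is the beta-binomial redistribution with parameters $(a,a)$. For the harmonic model, $k\ge1$ of the $n$ particles at a site cross the edge at rate
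\[
\int_0^1\binom nk u^k(1-u)^{n-k}M(du)=\frac1k\,\frac{\Gamma(n+1)\,\Gamma(n-k+a)}{\Gamma(n+a)\,\Gamma(n-k+1)} .
\]
These are the discrete models of \cite{GRT}. They have the same hidden generators $\loc_{12}$ as the continuous ones.

\begin{proposition}\label{prop:disc}
For both discrete models, $\caG L_{12}=\loc_{12}\caG$.
\end{proposition}

\begin{proof}
We use the superscripts $c$ and $d$ for continuous and discrete. Let $\Pi f(x)$ be the expectation of $f$ under independent Poisson variables with means $x_k$, so that $\caG^d=\caG^c\Pi$. If such particles are moved independently according to $K$, the new occupation numbers are independent Poisson variables with means $(xK)_l$. Hence $\Pi L^d_{12}=L^c_{12}\Pi$, and
\[
\caG^dL^d_{12}=\caG^cL^c_{12}\Pi=\loc_{12}\caG^c\Pi=\loc_{12}\caG^d.\qedhere
\]
\end{proof}

\subsection{Reversibility}

The next lemma is well known. It is needed only for the statement about equilibrium, Theorem \ref{thm:main} c).

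\begin{lemma}\label{lem:rev}
In all four models, if $\theta_1=\theta_2=\vartheta$, then $\int g\,L_{12}f\,d\nu_\theta$ is symmetric in $f$ and $g$.
\end{lemma}

\begin{proof}
In the proof of Proposition \ref{prop:kmp}, the total mass $\vartheta Z$ is split according to $B'$ before the move and according to $B$ after it. The two configurations are therefore exchangeable. The same holds in the discrete KMP model, where a Poisson$(\vartheta Z)$ number of particles is split binomially.

For the continuous harmonic model, the substitution in the proof of Proposition \ref{prop:harm} gives
\[
\int g\,L_{12}f\,d\nu_\theta=-\int_0^\infty\E\big[Df\,Dg\big]\frac{e^{-w}}w\,dw,
\qquad Df=f(X+W\delta_1)-f(X+W\delta_2),
\]
where $X$ has law $\nu_\theta$ and $W=\vartheta w$. In the discrete model, given the Gamma variables and $u$, the particles that stay and those that move are independent Poisson variables with means $\zeta'$ and $\vartheta w$. So the same formula holds with $W$ a Poisson$(\vartheta w)$ variable independent of $X$.
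\end{proof}

\section{Adding driving}\label{sec:drive}

\subsection{Boundary reservoirs}\label{sec:res}

Consider the term of \eqref{eq:full} for an edge between a site with mass $x$ and a reservoir $r$. For the continuous KMP model it is $\E f(B(x+\theta_r^*G))-f(x)$. For the continuous harmonic model it is
\[
\int_0^1\big[f((1-u)x)-f(x)\big]M(du)+\E\int_0^1\big[f(x+u\theta_r^*G)-f(x)\big]M(du),
\]
and by \eqref{eq:bg} the second integral equals $\int_0^\infty[f(x+w\theta_r^*)-f(x)]\,e^{-w}\,dw/w$. In the hidden models, the parameter $\theta_i$ jumps to $(1-u)\theta_i+u\theta_r^*$, with $u$ governed by Beta$(a,a)$ or by $M$. These are the boundary generators of \cite{GRT}. In particular, the two forms of the harmonic reservoir considered there are the same operator. In the discrete harmonic model, Poisson sampling shows that $k$ particles are injected at rate $k^{-1}(\theta_r^*/(1+\theta_r^*))^k$, as in \cite{FG}.

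From now on $\theta\in[0,\infty)^V$. Apply Propositions \ref{prop:kmp}, \ref{prop:harm} and \ref{prop:disc} to every edge, with the parameter vector $(\theta,\theta^*)$. In all four models this gives
\begin{equation}\label{eq:inter}
\caG Lf(\theta)=\sum_{\{i,j\}}p(i,j)\int L_{ij}f\,d\nu_{(\theta,\theta^*)}
=\sum_{\{i,j\}}p(i,j)\,\loc_{ij}\caG f(\theta,\theta^*)=\loc\caG f(\theta).
\end{equation}

\begin{remark}
Suppose the harmonic moves from $i$ to $j$ carry a weight $q(i,j)$ that is not symmetric. Let $\theta_j$ move towards $\theta_i$ with weight $q(i,j)$. The proof of Proposition \ref{prop:harm} shows that the two sides of \eqref{eq:inter} then differ by $-\sum_{i\in V}d_iJ_{ii}$, where $d_i=\sum_j(q(i,j)-q(j,i))$. The term $-J_{ii}$ is the effect of a hidden move of $\theta_i$ towards $0$. So if all $d_i\ge0$, adding these moves with weights $d_i$ restores \eqref{eq:inter}. This is the condition under which the asymmetric discrete model is treated in \cite{vT}.
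\end{remark}

\subsection{From generators to semigroups}

We recall the construction of the processes. The discrete models are Markov chains with finite jump rates. For the continuous and hidden models, generate the moves by Poisson point processes. In the continuous models, each move on a reservoir edge carries an independent sample of the reservoir mass. Every move is an affine map $x\mapsto Ax+c$. Since $\int u\,M(du)<\infty$, the sum of $\|A-I\|+\|c\|$ over the moves in $[0,t]$ is almost surely finite. Their time-ordered composition is therefore well defined. In the harmonic case it is the limit, as $\varepsilon\to0$, of the finite compositions of the moves with $u>\varepsilon$.

Let $S(t)$ and $\caS(t)$ be the semigroups of $L$ and $\loc$. Let $\caP_n$ be the finite-dimensional space of polynomials of degree at most $n$ in the variables indexed by $V$. The following is the usual moment formula for polynomial processes \cite{CKT}.

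\begin{lemma}\label{lem:poly}
The operators $L$, $\loc$ and $\caG$ map $\caP_n$ into itself, and $\caG$ is invertible on $\caP_n$. On this space, $S(t)=e^{tL}$ and $\caS(t)=e^{t\loc}$.
\end{lemma}

\begin{proof}
Affine maps do not raise the degree. Neither does moving particles independently, because a multinomial moment of order $n$ has degree at most $n$ in the number of trials. Thus $L$ and $\loc$ preserve $\caP_n$. The operator $\caG$ maps the monomial $\prod_ix_i^{k_i}$, or in the discrete case the corresponding product of falling factorials, to $\prod_i\E[G^{k_i}]\,\theta_i^{k_i}$. So it is a bijection of $\caP_n$.

The total mass up to time $t$ is at most the initial mass plus the mass supplied by the reservoirs. The latter is a subordinator with finite moments of all orders. In particular, the discrete chains do not explode. Hidden moves are convex combinations, so $\theta(t)$ never leaves a box $[0,C]^V$ with $C\ge\max_r\theta_r^*$. These bounds justify Dynkin's formula for polynomials. Applied to a basis of $\caP_n$, it is a closed linear system of differential equations, whose solution is the stated exponential.
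\end{proof}

We also use the method of moments \cite[Sections 29--30]{Bill}, in the following form. Let $\mu$ be a probability measure on $\R^d$ with $\int e^{\varepsilon|x|}d\mu<\infty$ for some $\varepsilon>0$. Then $\mu$ is determined by its moments, and convergence of all moments to those of $\mu$ implies weak convergence to $\mu$. Every mixture of the measures $\nu_\theta$ over a bounded set of parameters has such an exponential moment.

\subsection{Propagation of mixtures}

\begin{theorem}\label{thm:main}
Consider the generalized KMP model or the generalized harmonic model, discrete or continuous, with any $s>0$ and with generator \eqref{eq:full}.
\begin{itemize}
\item[a)] For all $\theta\in[0,\infty)^V$ and $t\ge0$,
\[
\Big(\bigotimes_{i\in V}\nu_{\theta_i}\Big)S(t)=\E_\theta\Big(\bigotimes_{i\in V}\nu_{\theta_i(t)}\Big).
\]
Equivalently, $\caG S(t)=\caS(t)\caG$ on bounded measurable functions. Hence a mixture with mixing measure $\Xi_0$ evolves into the mixture with mixing measure $\Xi_0\caS(t)$.
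\item[b)] If the model is driven, the hidden parameter model has a unique stationary measure $\Xi$, and
\[
\mu=\int\Big(\bigotimes_{i\in V}\nu_{\theta_i}\Big)\,\Xi(d\theta)
\]
is the unique stationary measure of the mass process. From every initial condition, the two processes converge in law to $\Xi$ and $\mu$, respectively.
\item[c)] If $\theta_r^*=\vartheta$ for all $r\in R$, then $\bigotimes_{i\in V}\nu_\vartheta$ is reversible. In the driven case it equals $\mu$. If $R$ is empty, reversibility holds for every $\vartheta\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
a) By \eqref{eq:inter} and Lemma \ref{lem:poly}, $\caG S(t)=\caS(t)\caG$ on each $\caP_n$. So the two measures have the same moments. Since $\theta(t)$ is bounded, they are equal.

b) By construction, $\theta(t)=A_t\theta+c_t$, where $(A_t,c_t)$ does not depend on $\theta$ and $A_t$ has non-negative entries. In particular, the hidden process is Feller on a compact invariant box, so it has a stationary measure $\Xi$ on that box. On coordinate functions,
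\[
\loc\theta_i=m\sum_{j\in\overline V}p(i,j)(\theta_j-\theta_i),
\]
where $\theta_r=\theta_r^*$ for $r\in R$, and $m=1/2$ for the KMP model and $m=1/a$ for the harmonic model. Lemma \ref{lem:poly} with $n=1$ shows that $\E A_t$ is the transition matrix of the random walk with rates $m\,p(i,j)$, killed on reaching $R$. As the model is driven and $V$ is connected, $\E A_t\to0$. Two copies that use the same moves therefore satisfy
\[
\E|\theta_i(t)-\theta_i'(t)|\le\sum_{j\in V}\E A_t(i,j)\,|\theta_j-\theta'_j|\longrightarrow0 .
\]
Both copies stay in a fixed box. Sampling $\theta'$ from $\Xi$, we get $\caS(t)g(\theta)\to\int g\,d\Xi$ for every $\theta$ and every locally Lipschitz $g$. This proves convergence and uniqueness for the hidden process.

Now let $f\in\caP_n$. Then $\caG S(t)f=\caS(t)\caG f$ converges to the constant $\int f\,d\mu$ pointwise, and hence in the finite-dimensional space $\caP_n$. Since $\caG$ is invertible there and fixes constants, $S(t)f\to\int f\,d\mu$. By the method of moments, the mass process converges in law to $\mu$ from every initial configuration. So there is no other stationary measure, and $\mu$ is stationary by a).

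c) The constant vector $\vartheta$ is fixed by every hidden move, so $\nu=\bigotimes_{i\in V}\nu_\vartheta$ is stationary by a). By \eqref{eq:full} and Lemma \ref{lem:rev}, $L$ is symmetric on $\caP_n$ with respect to $\nu$, and so is $S(t)=e^{tL}$. For the process $X_t$ started from $\nu$, the pairs $(X_0,X_t)$ and $(X_t,X_0)$ thus have the same moments. They have an exponential moment, so they have the same law.
\end{proof}

\section{The invariant measure of the harmonic model on the chain}\label{sec:chain}

Take $V=\{1,\dots,N\}$ and $R=\{0,N+1\}$, with weight $1$ on the nearest neighbor edges and $0$ on all others. The reservoir parameters are $\theta_0=\theta_L$ and $\theta_{N+1}=\theta_R$. For a non-zero $\sigma\in[0,\infty)^{\{0,\dots,N\}}$, define
\[
T_i(\sigma)=\theta_L+(\theta_R-\theta_L)\,\frac{\sigma_0+\dots+\sigma_{i-1}}{\sigma_0+\dots+\sigma_N},\qquad 0\le i\le N+1,
\]
and $T=(T_1,\dots,T_N)$. Note that $T_0=\theta_L$ and $T_{N+1}=\theta_R$.

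\begin{theorem}\label{thm:chain}
For the discrete and the continuous harmonic model on the chain, the mixing measure $\Xi$ of the steady state is the law of $T(G_0,\dots,G_N)$. For $\theta_L<\theta_R$ this is the ordered Dirichlet distribution, with density
\[
\frac{\Gamma(2s(N+1))}{\Gamma(2s)^{N+1}\,(\theta_R-\theta_L)^{2s(N+1)-1}}\prod_{i=1}^{N+1}(\theta_i-\theta_{i-1})^{2s-1}
\]
on $\theta_L<\theta_1<\dots<\theta_N<\theta_R$. For $s=1/2$ it is the law of the order statistics of $N$ independent uniform variables on $[\theta_L,\theta_R]$.
\end{theorem}

\begin{proof}
Let $\sigma(t)$ be the continuous harmonic model on $\{0,\dots,N\}$, with unit nearest neighbor weights and no reservoirs. It conserves the total mass. A move across the edge $\{i-1,i\}$ changes only the coordinate $T_i$. Sending a fraction $u$ of $\sigma_i$ to $i-1$ adds $u(T_{i+1}-T_i)$ to it. Sending a fraction $u$ of $\sigma_{i-1}$ to $i$ adds $u(T_{i-1}-T_i)$ to it. These are exactly the two hidden moves \eqref{eq:harmhid} at site $i$, and they occur at the same rate $M(du)$. Hence $T(\sigma(t))$ is the hidden parameter model of the driven chain.

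By Theorem \ref{thm:main} a) with all parameters equal to $1$, the law of $(G_0,\dots,G_N)$ is stationary for $\sigma(t)$. Its image under $T$ is therefore stationary for the hidden model, and equals $\Xi$ by Theorem \ref{thm:main} b). The formula for the density holds because $(G_0,\dots,G_N)/\sum_kG_k$ has the Dirichlet$(2s,\dots,2s)$ distribution.
\end{proof}

\end{document}
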